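\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
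\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\sol}{\mathfrak{sol}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oS}{\overline{S}}
\newcommand{\cdga}{\ensuremath{\mathsf{cdga}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\abf}{abf}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Flat connections on Gysin models]{Flat connections on Gysin models:
from curves to quasi-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat connections on a finite model of a space describe the representations
of its fundamental group near the trivial one, and the resonance varieties
describe their cohomology jump loci. For models with zero differential and
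linear resonance, M\u{a}cinic, Papadima, Popescu, and Suciu decomposed these
varieties when the connections take values in $\sl_2$ or in its Borel
subalgebra. We prove the corresponding decomposition for the Gysin model of
every quasi-K\"ahler manifold, which answers a question of Papadima and Suciu.
We then compute the $\sl_2$-resonance varieties in all degrees and depths from
rank $1$ data, and we determine the algebraic Lie algebras whose flat
connections reduce to a single curve. In higher ranks, we obtain an optimal
factorization theorem for projective manifolds, and for quasi-projective
manifolds when the simple factors of the target group have rank $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Flat connections and jump loci}

Let $A=(A^\bullet,d)$ be a connected, finite-dimensional, commutative
differential graded algebra (a \cdga), and let $\g$ be a Lie algebra. The
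solutions $\omega\in A^1\otimes\g$ of the equation
$d\omega+\frac12[\omega,\omega]=0$ form the variety $\F(A,\g)$ of {\em flat
connections}. A representation $\theta\colon\g\to\gl(V)$ attaches to each of
them a differential $d_\omega=d\otimes\id_V+\ad_\omega$ on $A\otimes V$, and
thereby defines the {\em resonance varieties}
\[
\RR^i_r(A,\theta)=\{\omega\in\F(A,\g)\mid \dim H^i(A\otimes V,d_\omega)\ge r\}.
\]
For $\g=V=\C$ and $\theta=\id_\C$, one obtains the rank $1$ varieties
$\RR^i_r(A)\subseteq H^1(A)$.

Suppose $A$ is a model of a finite CW-complex $X$ with fundamental group
$\pi$, and $\theta$ is tangent to a rational representation $\iota$ of a
linear algebraic group $G$. By a theorem of Dimca and Papadima \cite{DP}, the
germs of these varieties at $0$ are then isomorphic to the germs at $1$ of
$\Hom(\pi,G)$ and of the characteristic varieties
$\VV^i_r(X,\iota)=\{\rho\mid\dim H^i(X,V_{\iota\rho})\ge r\}$.

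\subsection{Linear resonance}

The tensors $\eta\otimes g$ with $d\eta=0$ form a subvariety $\F^1(A,\g)$ of
$\F(A,\g)$, whose complement consists of the {\em regular}\/ connections. The
further condition $\det\theta(g)=0$ defines $\Pi(A,\theta)\subseteq\F^1(A,\g)$.

Let $\sol_2$ be the Borel subalgebra of $\sl_2$. The structure theorem of
M\u{a}cinic, Papadima, Popescu, and Suciu \cite[Theorem 1.4]{MPPS} applies when
$d=0$ and $\RR^1_1(A)$ is a finite union of linear subspaces $C$. It says that,
for $\g=\sl_2$ or $\sol_2$, every regular flat connection lies in some
$C\otimes\g$, and it describes $\RR^1_1(A,\theta)$ accordingly. For abstract
\cdga's, the hypothesis $d=0$ cannot be dropped (Example \ref{ex:fail}). Our
first goal is to remove it for the models that come from K\"ahler geometry.

\subsection{Quasi-K\"ahler manifolds}

Let $X=\oX\setminus D$ be a {\em quasi-K\"ahler manifold}: $\oX$ is a compact,
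connected K\"ahler manifold, and $D$ is a simple normal crossing divisor. By
work of Arapura \cite{Ar}, the rank $1$ resonance of its Gysin model $A$ is
governed by a finite set $\cE_X$ of admissible maps $f\colon X\to S_f$ onto
curves of negative Euler characteristic. For a convenient choice of $\oX$, the
Gysin model of each $S_f$ is a sub-\cdga\ $A_f\subseteq A$; see
\S\ref{subsec:adm}.

\begin{theorem}
\label{thm:main}
Let $X$ be a quasi-K\"ahler manifold with $b_1(X)>0$, and let $A$ be the Gysin
model of a convenient compactification. For $\g=\sl_2$ or $\sol_2$, and for
every representation $\theta$ of $\g$,
\begin{align}
\label{eq:flat}
\F(A,\g)&=\F^1(A,\g)\cup\bigcup_{f\in\cE_X}\F(A_f,\g),\\
\label{eq:res}
\RR^1_1(A,\theta)&=\Pi(A,\theta)\cup\bigcup_{f\in\cE_X}\F(A_f,\g).
\end{align}
\end{theorem}

For quasi-projective $X$, the inclusions $\supseteq$ appear in
\cite[Proposition 7.1]{MPPS}. That paper proves equality when
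$\RR^1_1(H^\bullet(X))=\{0\}$, and an analogue for the cohomology ring when $X$
is $1$-formal. Papadima and Suciu asked whether equality always holds
\cite[Questions 8.3 and 8.4]{PS-lie}. A positive answer was known for projective
manifolds, for manifolds with $W_1H^1(X)=0$, for partial configuration spaces
of projective curves, and for punctured quasi-homogeneous surface
singularities; see \cite{BMPP,PS-nat} and \cite[Theorem 1.4]{PS-two}.
Theorem \ref{thm:main} settles the question in general. By
\cite[Theorem 1.2]{PS-two}, formula \eqref{eq:flat} for a quasi-projective
manifold is equivalent to the following topological statement.

\begin{corollary}
\label{cor:top}
Let $X$ be a quasi-projective manifold with $b_1(X)>0$, and let
$\abf\colon\pi\to\pi_{\abf}$ be the maximal torsion-free abelian quotient of
$\pi=\pi_1(X)$. Let $\iota$ be a rational representation of $G$, where $G$ is
$\SL_2$ or its Borel subgroup. Then, near the trivial representation,
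\begin{align*}
\Hom(\pi,G)&=\abf^*\Hom(\pi_{\abf},G)\cup\bigcup_{f\in\cE_X}f^*\Hom(\pi_1(S_f),G),\\
\VV^1_1(X,\iota)&=\abf^*\VV^1_1(\pi_{\abf},\iota)\cup\bigcup_{f\in\cE_X}f^*\Hom(\pi_1(S_f),G).
\end{align*}
\end{corollary}

In particular, the irreducible decompositions in \cite[Theorem 1.3]{PS-two}
hold unconditionally.

\subsection{Higher degrees and depths}

The direct analogue of these formulas can fail in depth greater than $1$
\cite[Theorem 1.6]{PS-two}. Nevertheless, rank $1$ data determine the twisted
cohomology in every degree. For $\eta\in H^1(A)$, set
$b_i(\eta)=\dim H^i(A,d_\eta)$.

\begin{theorem}
\label{thm:depth}
Let $X$ and $A$ be as in Theorem \ref{thm:main}, and let $i\ge0$.
\begin{enumerate}
\item\label{d1}
For $f\in\cE_X$, the function $b_i$ has a constant value $b_i(f)$ on
$H^1(A_f)\setminus\{0\}$. If $\g$ and $\theta$ are arbitrary, and
$\omega\in\F(A_f,\g)$ satisfies
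$H^0(A\otimes V,d_\omega)=H^0(A\otimes V^*,d_\omega)=0$, then
\[
\dim H^i(A\otimes V,d_\omega)=b_i(f)\dim V.
\]
\item\label{d2}
Let $V$ be the irreducible $\sl_2$-module of dimension $m+1\ge2$. Every
$\omega\in\F(A,\sl_2)$ falls under one of the following cases, and
$\dim H^i(A\otimes V,d_\omega)$ equals
\[
\begin{cases}
(m+1)\,b_i(f)&\text{if $\omega\in\F(A_f,\sl_2)$ is regular},\\[2pt]
\sum_{j=0}^m b_i((m-2j)\eta)&\text{if $\omega=\eta\otimes g$, $\det g=-1$},\\[2pt]
\dim H^i(A[t]/(t^{m+1}),d_{t\eta})&\text{if $\omega=\eta\otimes g$, $\det g=0$, $g\ne0$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

By complete reducibility, this determines $\RR^i_r(A,\theta)$ for all $i$ and
$r$, and all representations $\theta$ of $\sl_2$. For instance, a regular
$\omega\in\F(A_f,\sl_2)$ lies in $\RR^i_r(A,\theta)$ if and only if
\[
b_i(X)\dim V^{\sl_2}+b_i(f)\dim(V/V^{\sl_2})\ge r.
\]

\subsection{Higher ranks}

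For larger Lie algebras, nilpotent quotients of $\pi$ produce connections that
do not come from curves; compare \cite[Theorem 1.5]{PS-two}. We therefore work
modulo the {\em hypercenter} $Z_\infty$, the union of the terms
$Z_1\subseteq Z_2\subseteq\cdots$ of the upper central series. Let $\nil(\g)$ be
the largest nilpotent ideal of $\g$, and let $\ell(\g)$ be the rank of the
reductive Lie algebra $\g/\nil(\g)$. The {\em image}\/ of a connection $\omega$
is the smallest subalgebra $\q\subseteq\g$ with $\omega\in A^1\otimes\q$.

\begin{theorem}
\label{thm:rank1}
If $\ell(\g)\le1$, the following holds for all $X$ and $A$ as in Theorem
\ref{thm:main}: whenever $\omega\in\F(A,\g)$ has non-nilpotent image $\q$, its
reduction modulo $Z_\infty(\q)$ lies in $\F(A_f,\q/Z_\infty(\q))$, for some
$f\in\cE_X$. Conversely, if the Lie algebra $\g$ of a linear algebraic group
has this property, then $\ell(\g)\le1$.
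\end{theorem}

When $\ell(\g)=2$, even all the curves together may not suffice (Example
\ref{ex:borel}), so we allow targets of higher dimension. A {\em fibration}\/ of
a quasi-projective manifold $X$ is a smooth morphism $U\to Y$, defined on a
dense Zariski open set, which is a topological bundle with connected fiber $F$.
Its {\em fiber group}\/ is the image of $\pi_1(F)$ in $\pi$.

\begin{theorem}
\label{thm:rankl}
Let $X$ be a quasi-projective manifold, and let $G$ be a linear algebraic group
with Lie algebra $\g$. Assume that $X$ is projective, or that every simple
quotient of $\g$ is isomorphic to $\sl_2$. For each irreducible component $Z$
of $\Hom(\pi,G)$ through $1$, there is a fibration $U\to Y$ of $X$ with
$\dim Y\le\ell(\g)$, whose fiber group is mapped into $Z_\infty(\rho(\pi))$ by
every $\rho\in Z$. The bound $\ell(\g)$ is optimal for every $G$.
\end{theorem}

For simple factors of rank at least $2$, this uses the factorization theorem of
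Zuo \cite{Zu} and Katzarkov \cite{Ka}. That is the only place where
projectivity enters. A quasi-projective form of their theorem (see Jost and Zuo
\cite{JZ}) would make the assumption unnecessary, but we neither use nor prove
such a form here.

\subsection{Methods and related work}

The main step is Proposition \ref{prop:key}: the holonomy Lie algebra of $A$
acts nilpotently on the abelianized kernel of its projection to the holonomy
Lie algebra of $A_f$. This is an infinitesimal counterpart of the finite
generation of fiber groups, and it extends Arapura's computation of twisted
$H^1$ in rank $1$. For hyperplane arrangements, the related property of
separability of resonance is proved in \cite{AFRS}. Our proof takes place in
the Gysin model, and uses only Hodge--Riemann positivity and Zariski's lemma.

Corlette and Simpson \cite{CS} and Loray, Pereira, and Touzet \cite{LPT} showed
that non-rigid, Zariski dense $\SL_2$-representations of quasi-projective groups
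factor projectively through orbifold curves. This gives another approach to the
Zariski dense representations in Corollary \ref{cor:top}; our arguments are
independent of it. For projective $X$, Tran \cite{Tr} describes the components
of the global rank $2$ jump loci, using \cite{CS} and direct images to curves.
Such direct images also appear in our proof of Theorem \ref{thm:depth}.

\subsection{Notations and conventions}

Cohomology has complex coefficients, unless indicated otherwise, and varieties
are reduced. In the statements above, $\g$ and $V$ are finite-dimensional, and
$V\ne0$. We use a basis $\{h,x\}$ of $\sol_2$ with $[h,x]=x$.

\section{Gysin models and holonomy Lie algebras}
\label{sect:prel}

This section fixes the models, and recalls the rank $1$ theorem on which the
rest of the paper is built.

\subsection{Holonomy Lie algebras}
\label{subsec:holo}

The holonomy Lie algebra $\h(A)$ is generated by $(A^1)^*$, with relations the
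image of $(A^2)^*$ under the sum of the duals of the differential and of the
product. By \cite[Proposition 4.5]{MPPS}, there is a natural bijection
\[
\F(A,\g)\cong\Hom_{\Lie}(\h(A),\g),\qquad\omega\mapsto\rho_\omega,
\]
for Lie algebras $\g$ of any dimension. Thus, an $\h(A)$-module $V$ amounts to
a flat $\gl(V)$-connection $\omega$. Applying the bijection to
$V\rtimes\gl(V)$ identifies the $d_\omega$-cocycles in $A^1\otimes V$ with the
derivations $\h(A)\to V$.

The {\em coefficient space}\/ of $\omega$ is the smallest subspace
$U\subseteq A^1$ with $\omega\in U\otimes\g$. A flat connection is regular if
and only if $\dim U\ge2$.

\subsection{Gysin models}

Let $X=\oX\setminus D$ be quasi-K\"ahler of dimension $n$. Write $D_j$ for the
components of $D$, and put $D_I=\bigcap_{j\in I}D_j$. Morgan's Gysin model
\cite{Mo} is $A=\bigoplus_IH^\bullet(D_I)\,e_I$, where $e_I$ is the exterior
monomial in the degree $1$ symbols $e_j$, $j\in I$. In low degrees,
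\begin{align*}
A^1&=H^1(\oX)\oplus\bigoplus_j\C e_j,\\
A^2&=H^2(\oX)\oplus\bigoplus_jH^1(D_j)\,e_j\oplus\bigoplus_{i<j}H^0(D_i\cap D_j)\,e_ie_j.
\end{align*}
The product is given by restriction and cup product. The differential vanishes
on $H^\bullet(\oX)$, and $de_j=[D_j]$. We assign to $H^{p,q}(D_I)e_I$ the
{\em type} $(p+|I|,q+|I|)$, and call the sum of the two entries the
{\em weight}. Types are additive under products, and are preserved by $d$.

The \cdga\ $A$ is weakly equivalent to the complex de Rham algebra of $X$; see
\cite{Mo}, and also \cite{BW} for the quasi-K\"ahler setting. We use Morgan's
bigraded equivalence. It identifies $H^1(A)$ with $H^1(X)$ through Deligne's
functorial splitting of the mixed Hodge structure.

\subsection{Admissible maps onto curves}
\label{subsec:adm}

A holomorphic surjection $f\colon X\to S$ onto a smooth curve is
{\em admissible}\/ if, after blowing up $\oX$ at infinity, it extends to a map
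$\bar f\colon\oX\to\oS$ with connected fibers. Arapura's theorem \cite{Ar} says
that those with $\chi(S)<0$ form a finite set $\cE_X$, up to isomorphism of the
target, and that the tori $f^*\Hom(\pi_1(S),\C^\times)$ are exactly the
positive-dimensional components of $\VV^1_1(X)$ through $1$. We call $\oX$
{\em convenient}\/ if all $f\in\cE_X$ extend to it, and we assume this from now
on.

Fix $f\in\cE_X$, and put $\Sigma=\oS\setminus S$. The fiber of $\bar f$ over $p$
is contained in $D$ if and only if $p\in\Sigma$; in that case we write
$\bar f^*p=\sum m_jD_j$. The Gysin model of $S$ has
\[
A^1_f=H^1(\oS)\oplus\bigoplus_{p\in\Sigma}\C e_p,\qquad A^2_f=H^2(\oS),\qquad A_f^{>2}=0.
\]
It embeds in $A$ by $\bar f^*$ and $e_p\mapsto\sum m_je_j$, compatibly with
types. Write $\h=\h(A)$ and $\h_f=\h(A_f)$, and let $\kk_f$ be the kernel of the
induced surjection $\h\to\h_f$. For $\omega\in\F(A,\g)$, we have
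\begin{equation}
\label{eq:factor}
\omega\in A^1_f\otimes\g\iff\omega\in\F(A_f,\g)\iff\rho_\omega(\kk_f)=0.
\end{equation}

Finally, if $b_1(X)>0$, then
\begin{equation}
\label{eq:rk1}
\RR^1_1(A)=\{0\}\cup\bigcup_{f\in\cE_X}H^1(A_f).
\end{equation}
Indeed, the exponential map identifies the germs of $\RR^1_1(A)$ and
$\VV^1_1(X)$ \cite[Theorem B]{DP}, so Arapura's theorem gives \eqref{eq:rk1}
near $0$. Both sides are stable under the contracting $\C^\times$-action
defined by the weights, so the equality is global.

\section{The kernel of an admissible map}
\label{sect:kernel}

In this section we fix $f\in\cE_X$, and show that the abelianization of $\kk_f$
is a nilpotent $\h$-module. If $n=1$, then $A=A_f$ and there is nothing to
prove, so we assume $n\ge2$.

\subsection{Intersection forms on the fibers}

Let $\kappa$ be a K\"ahler class on $\oX$, and let $[F]$ be the class of a fiber
of $\bar f$. A divisor is {\em vertical}\/ if its components lie in fibers. Both
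parts of the next lemma are classical.

\begin{lemma}
\label{lem:hodge}
The following hold.
\begin{enumerate}
\item\label{h1}
The radical of the form $Q(u,w)=\int_{\oX}[F]\,uw\,\kappa^{n-2}$ on $H^1(\oX)$
is $H^1(\oS)$.
\item\label{h2}
A vertical divisor with complex coefficients whose class lies in $\C[F]$ is a
linear combination of fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The radical of $Q$ is a Hodge substructure containing $H^1(\oS)$. If a
holomorphic form $u$ belongs to it, then $Q(u,\bar u)=0$, so $u$ vanishes on
every smooth fiber. The fibers are compact and connected, so $u$ is the pullback
of a holomorphic form on the set of regular values. This form extends to $\oS$,
since its pullback is holomorphic.

Part \eqref{h2} is Zariski's lemma. For a fiber $\sum m_iC_i$, put
$c_{ij}=\int[C_i][C_j]\kappa^{n-2}$. For $i\ne j$, this number is non-negative,
and it is positive when $C_i$ meets $C_j$. Since $\sum_jc_{ij}m_j=0$, we have
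\[
\sum_{i,j}c_{ij}m_im_jz_i\bar z_j=-\sum_{i<j}c_{ij}m_im_j|z_i-z_j|^2.
\]
If $\sum z_im_iC_i$ is the part of our divisor lying in this fiber, the left
side vanishes. By connectedness of the fiber, all the $z_i$ are equal.
\end{proof}

\subsection{Twisted cocycles}

Let $V$ be an $\h_f$-module, possibly of infinite dimension, with connection
$\omega\in\F(A_f,\gl(V))$. Let $V_1\subseteq V$ be the submodule of invariants,
and let $V_2\subseteq V$ be the preimage of the invariants of $V/V_1$.

\begin{lemma}
\label{lem:cocycle}
Every $d_\omega$-cocycle $\xi\in A^1\otimes V$ lies in
$A^1_f\otimes V+A^1\otimes V_2$.
\end{lemma}

\begin{proof}
Choose a basis $\{a_k\}$ of $H^1(\oS)$, and write
\[
\omega=\sum_ka_k\otimes T_k+\sum_{p\in\Sigma}e_p\otimes R_p,\qquad
\xi=\xi_1+\sum_je_j\otimes v_j,
\]
with $\xi_1\in H^1(\oX)\otimes V$. A vector is invariant if and only if it is
killed by all $T_k$ and all $R_p$. Put $N_j=m_jR_p$ if $D_j$ lies over
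$p\in\Sigma$, and $N_j=0$ otherwise. The components of $d_\omega\xi=0$ in
weights $2$, $3$, and $4$ are
\begin{align}
\label{eq:w2}
&\textstyle\sum_j[D_j]\otimes v_j+\sum_ka_k\cdot T_k\xi_1=0,\\
\label{eq:w3}
&\textstyle\sum_ka_k|_{D_j}\otimes T_kv_j=N_j\xi_1|_{D_j}\quad\text{for all $j$},\\
\label{eq:w4}
&N_iv_j=N_jv_i\quad\text{whenever $D_i\cap D_j\ne\emptyset$}.
\end{align}

Suppose first that $D_j$ maps onto $\oS$. Then $N_j=0$ and the classes
$a_k|_{D_j}$ are independent, so \eqref{eq:w3} gives $T_kv_j=0$ for all $k$. For
each $p\in\Sigma$, the divisor $D_j$ meets some $D_i$ lying over $p$, so
\eqref{eq:w4} gives $R_pv_j=0$. Hence $v_j\in V_1$.

Now reduce modulo $V_1$, so that only vertical divisors remain in \eqref{eq:w2}.
Their classes are annihilated by every $a\in H^1(\oS)$. Multiply \eqref{eq:w2}
by $aw\kappa^{n-2}$, with $w\in H^1(\oX)$, and integrate. This gives
\[
\sum_k\Big(\int_{\oS}aa_k\Big)\,Q(T_k\xi_1,w)=0,
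\]
and so $Q(T_k\xi_1,w)=0$ for all $k$, by Poincar\'e duality on $\oS$. If $D_j$
lies over $p\in\Sigma$, the left side of \eqref{eq:w3} vanishes, and thus
$R_p\xi_1|_{D_j}=0$. Computing $Q$ on the fiber $\sum m_jD_j$ over $p$, we
obtain $Q(R_p\xi_1,w)=0$. By Lemma \ref{lem:hodge}\eqref{h1}, the image of
$\xi_1$ in $(H^1(\oX)/H^1(\oS))\otimes V/V_1$ is killed by all $T_k$ and $R_p$.
Its coefficients therefore lie in $V_2/V_1$.

Finally, reduce modulo $V_2$. Then $\xi_1\in H^1(\oS)\otimes V/V_2$. By
\eqref{eq:w2}, for each linear form $\lambda$ on $V/V_2$, the vertical divisor
$\sum\lambda(v_j)D_j$ has class in $\C[F]$. By Lemma \ref{lem:hodge}\eqref{h2},
it is a combination of fibers. These fibers are contained in $D$, so they lie
over $\Sigma$. Hence $\sum e_j\otimes v_j\in A^1_f\otimes V/V_2$.
\end{proof}

A non-trivial module of dimension $1$ has $V_2=0$, which gives the following.

\begin{corollary}
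\label{cor:cocycle}
If $0\ne a\in H^1(A_f)$, and $u\in A^1$ satisfies $du+au=0$, then $u\in A^1_f$.
\end{corollary}

\subsection{Nilpotence and rigidity}

Applying the lemma to an injective module yields the main result of the section.

\begin{prop}
\label{prop:key}
For every $f\in\cE_X$, we have $[\h,[\h,\kk_f]]\subseteq[\kk_f,\kk_f]$.
\end{prop}

\begin{proof}
Embed the $\h_f$-module $M=\kk_f/[\kk_f,\kk_f]$ in an injective $\h_f$-module
$V$. The Hochschild--Serre exact sequence
\[
H^1(\h,V)\longrightarrow\Hom_{\h_f}(M,V)\longrightarrow H^2(\h_f,V)=0
\]
provides a derivation $\delta\colon\h\to V$ whose restriction to $\kk_f$ induces
this embedding. By Lemma \ref{lem:cocycle}, the corresponding cocycle lies in
$A^1_f\otimes V/V_2$ after reduction modulo $V_2$. By \eqref{eq:factor}, it
follows that $\delta(\kk_f)\subseteq V_2$. Thus $M\subseteq V_2$, that is,
$\h\cdot(\h\cdot M)=0$.
\end{proof}

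\begin{corollary}
\label{cor:rigid}
Let $(\omega_t)_{t\in\C}$ be a polynomial family in $\F(A,\g)$. Suppose that
$\omega_0\in\F(A_f,\g)$, and that the image of $\omega_0$ has trivial centralizer
in $\g$. Then $\omega_t\in\F(A_f,\g)$ for all $t$.
\end{corollary}

\begin{proof}
The family defines a morphism $\rho_t\colon\h\to\g[t]$. If $\rho_t(\kk_f)\ne0$,
let $m\ge1$ be the largest integer with $\rho_t(\kk_f)\subseteq t^m\g[t]$, and
let $\phi\colon\kk_f\to\g$ be the coefficient of $t^m$. Then
$\phi([y,u])=[\rho_0(y),\phi(u)]$ for $y\in\h$ and $u\in\kk_f$. In particular,
$\phi$ vanishes on $[\kk_f,\kk_f]$. By Proposition \ref{prop:key},
$[\rho_0(\h),[\rho_0(\h),\phi(\kk_f)]]=0$. Using the hypothesis on the
centralizer twice, we obtain $\phi=0$, contrary to the choice of $m$.
\end{proof}

\section{Rank two flat connections}
\label{sect:rk2}

We now prove Theorem \ref{thm:main}, by splitting a connection according to
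types. We then show that the theorem does not follow from linear resonance and
weights alone.

\subsection{The decomposition}

Recall that a non-zero element of $\sl_2$ spans its own centralizer, and that
the bracket $\bigwedge^2\sl_2\to\sl_2$ is an isomorphism. The next lemma adapts
the isotropy argument of \cite[Proposition 5.3]{MPPS}.

\begin{lemma}
\label{lem:closed}
If $\omega\in\F(A,\sl_2)$ is regular and $d\omega=0$, then
$\omega\in\F(A_f,\sl_2)$ for some $f\in\cE_X$.
\end{lemma}

\begin{proof}
The coefficient space $U$ lies in $H^1(A)$, and $[\omega,\omega]=0$ means that
$U\cdot U=0$. Pick $0\ne a\in U$. Since $\dim U\ge2$, we have $a\in\RR^1_1(A)$.
By \eqref{eq:rk1}, $a$ lies in some $H^1(A_f)$, and Corollary \ref{cor:cocycle}
gives $U\subseteq A^1_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sol_2\subset\sl_2$, formula \eqref{eq:flat} will follow once we show that
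every regular $\omega\in\F(A,\sl_2)$ has its coefficients in some $A^1_f$. By
Lemma \ref{lem:closed}, we may assume that $d\omega\ne0$. Write
$\omega=\alpha+\beta+\gamma$, with summands of types $(1,0)$, $(0,1)$, and
$(1,1)$. Both $\alpha$ and $\beta$ are closed, and flatness amounts to
\begin{equation}
\label{eq:types}
d\gamma+[\alpha,\beta]=0,\qquad
[\alpha,\alpha]=[\beta,\beta]=[\alpha,\gamma]=[\beta,\gamma]=[\gamma,\gamma]=0.
\end{equation}

Suppose that the flat connection $\alpha$ is regular. By Lemma \ref{lem:closed},
it lies in some $\F(A_f,\sl_2)$. Its image has dimension at least $2$, hence
trivial centralizer. By \eqref{eq:types}, the connections
$\omega_t=\alpha+t\beta+t\gamma$ are flat, so Corollary \ref{cor:rigid} gives
$\omega\in\F(A_f,\sl_2)$. The same argument applies if $\beta$ is regular.

We are left with the case $\alpha=a\otimes g_1$ and $\beta=b\otimes g_2$. Put
$z=[g_1,g_2]$. Then $d\omega=d\gamma=-ab\otimes z$, so $ab\ne0$ and $z\ne0$. The
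equations $[\alpha,\gamma]=[\beta,\gamma]=0$ say that
\begin{equation}
\label{eq:cent}
a\gamma\in A^2\otimes g_1,\qquad b\gamma\in A^2\otimes g_2.
\end{equation}
Since $g_1$ and $g_2$ are independent, $z$ is not proportional to both.
Exchanging the roles of $\alpha$ and $\beta$ if needed, we may complete
$\{g_1,z\}$ to a basis $\{g_1,z,w\}$ of $\sl_2$. Write
\[
\gamma=u\otimes g_1+c\otimes z+v\otimes w.
\]
Then $du=dv=0$ and $dc=-ab$, while $ac=av=0$ by \eqref{eq:cent}. Consequently,
\[
d_a(b+c)=0\quad\text{and}\quad d_av=0.
\]

Comparing types, we see that $b+c\notin\C a$. Hence $a\in\RR^1_1(A)$, and so
$a\in H^1(A_f)$ for some $f$. By Corollary \ref{cor:cocycle}, both $b+c$ and $v$
lie in $A^1_f$. Separating types gives $b,c\in A^1_f$. The products $bc$ and $bv$
have weight $3$, whereas $A^2_f$ has weight $2$, so they vanish. Thus
$b\gamma=bu\otimes g_1$, and \eqref{eq:cent} forces $bu=0$. Applying Corollary
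\ref{cor:cocycle} to $0\ne b\in H^1(A_f)$, we find that $u\in A^1_f$. This proves
\eqref{eq:flat}.

For \eqref{eq:res}, we use \cite[Theorem 1.2]{MPPS}: an element $\eta\otimes g$
of $\F^1(A,\g)$ lies in $\RR^1_1(A,\theta)$ exactly when
$\lambda\eta\in\RR^1_1(A)$ for some eigenvalue $\lambda$ of $\theta(g)$. By
\eqref{eq:rk1}, this holds exactly when $\eta\otimes g$ lies in $\Pi(A,\theta)$
or in some $\F(A_f,\g)$. It remains to see that every $\omega\in\F(A_f,\g)$ lies
in $\RR^1_1(A,\theta)$. The complex $(A_f\otimes V,d_\omega)$ lives in degrees
$0,1,2$, and has Euler characteristic $\chi(S_f)\dim V<0$. So its $H^1$ is
non-zero, and it injects into $H^1(A\otimes V,d_\omega)$.
\end{proof}

\subsection{A counterexample with linear resonance}

The following \cdga\ has linear resonance and, like a Gysin model, has weights
$1$ and $2$ in degree $1$.

\begin{example}
\label{ex:fail}
Let $A^1$ have basis $a_1,a_2,a_3$ in weight $1$ and $c_1,c_2,c_3$ in weight $2$.
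Let $A^2$ be the quotient of $\bigwedge^2A^1$ by all $a_ic_j-a_jc_i$ and all
$c_ic_j$, and let $A^{>2}=0$. Put $da_i=0$ and $dc_k=-a_ia_j$, for $(i,j,k)$ a
cyclic permutation of $(1,2,3)$.

Let $0\ne a\in H^1(A)$, and suppose $d_a(b+c)=0$, where $b$ and $c$ have weights
$1$ and $2$. The weight $3$ part of $A^2$ is $\operatorname{Sym}^2\C^3$, so
$ac=0$ forces $c=0$. Then $ab=0$ forces $b\in\C a$. Hence $\RR^1_1(A)=\{0\}$.

Choose a basis of $\sl_2$ with $[g_i,g_j]=g_k$ for cyclic $(i,j,k)$. The
connections $\omega_t=\sum(ta_i+t^2c_i)\otimes g_i$ are flat, and $\omega_1$ is
regular. Their derivative $\sum(a_i+2c_i)\otimes g_i$ at $t=1$ is a
$d_{\omega_1}$-cocycle for the adjoint representation. It is not a coboundary,
since coboundaries have coefficients in the span of the $a_i+c_i$. Thus
$\F(A,\sl_2)\ne\F^1(A,\sl_2)$ and $\RR^1_1(A,\ad)\ne\Pi(A,\ad)$. Both equalities
of \cite[Theorem 1.4]{MPPS} therefore fail for $A$.
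\end{example}

\section{Resonance in higher degrees and depths}
\label{sect:depth}

To prove Theorem \ref{thm:depth}, we turn a connection on $A_f$ into a formal
family of local systems on $S_f$, and compute cohomology on that curve.

\subsection{Malcev Lie algebras}

Let $\m$ be the complex Malcev Lie algebra of $\pi$. The equivalence between $A$
and the de Rham algebra of $X$ yields a morphism $\h\to\m$, which identifies $\m$
with the lower central series completion $\widehat{\h}$; see \cite{Su,PS-inf}. A
finite-dimensional nilpotent $\h$-module $W$, with connection $\omega$, thus
defines a unipotent local system on $X$. Twisting by a nilpotent connection
preserves quasi-isomorphisms, and so (see \cite{Su,DP})
\begin{equation}
\label{eq:nilp}
H^\bullet(A\otimes W,d_\omega)\cong H^\bullet(X,W).
\end{equation}

Let $\m_f$ be the Malcev Lie algebra of $\pi_1(S_f)$. The next lemma shows that
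the identification $\widehat\h=\m$ respects all admissible maps at once.

\begin{lemma}
\label{lem:malcev}
For each $f\in\cE_X$, the kernel of $f_*\colon\m\to\m_f$ is the closure of the
image of $\kk_f$.
\end{lemma}

\begin{proof}
Let $\fa$ be the image of $\kk_f$ in $\m_f$, and suppose $\fa\ne0$. Let $m$ be
the largest integer such that $\fa$ lies in the $m$-th term of the lower central
series. Since $f^*H^1(S_f)=H^1(A_f)$ vanishes on $\kk_f$, we have $m\ge2$. Put
$\fl=\gr\m_f$, and let $u\in\fl_m$ be a non-zero class represented in $\fa$.

The Lie algebra $\h$ maps onto $\fl_1$. By Proposition \ref{prop:key}, the space
$[\fl_1,[\fl_1,u]]$ vanishes if $m>2$, and lies in $[\fl_2,\fl_2]$ if $m=2$. Now
$\fl$ is either a non-abelian free Lie algebra, or the Lie algebra of a closed
surface of genus at least $2$. Its center is trivial, which rules out $m>2$.

Suppose $m=2$. The dual of $\fl_2$ is the kernel of the cup product on
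$\bigwedge^2H^1(S_f)$, and this kernel is spanned by decomposable elements.
Choose $a\wedge b$ in it that pairs non-trivially with $u$. Then
$a\otimes h+b\otimes x$ defines a morphism $\fl\to\sol_2$ sending $u$ to a
non-zero multiple of $x$. It kills $[\fl_2,\fl_2]$ but not $[\fl_1,[\fl_1,u]]$,
a contradiction.

Hence $\fa=0$, and $f_*$ induces a surjection $\widehat\h_f\to\m_f$. These two
Lie algebras are isomorphic, since $A_f$ is a model of $S_f$. Comparing the
dimensions of their nilpotent quotients shows that the surjection is injective.
\end{proof}

\subsection{Twisted Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Part \eqref{d1}. Write $S=S_f$ and $K=\C((t))$. Let $\omega_t$ be obtained from
$\omega$ by multiplying its part of weight $j$ by $t^j$. This flat connection
defines a continuous morphism $\m\to\gl(V)\otimes t\C[[t]]$, which factors
through $\m_f$ by Lemma \ref{lem:malcev}. Exponentiating, we obtain a local
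system $\cW$ of free $\C[[t]]$-modules on $S$, trivial modulo $t$. Set
$\cW_K=\cW\otimes K$.

For a bounded complex $C$ of finitely generated free $\C[[t]]$-modules, we have
$\dim_KH^i(C\otimes K)=\lim_N\frac1N\dim_\C H^i(C/t^NC)$. Apply this to both
sides of \eqref{eq:nilp}, with $W=V[t]/(t^N)$. Over $K$, rescaling by weights
identifies $d_{\omega_t}$ with $d_\omega$. Hence
\begin{equation}
\label{eq:generic}
\dim_\C H^i(A\otimes V,d_\omega)=\dim_KH^i(X,f^*\cW_K).
\end{equation}
Taking $i=0$, for both $V$ and $V^*$, we see that neither $\cW_K$ nor $\cW_K^*$
has non-zero global sections.

We claim that $\HH^j(S,P\otimes\cW_K)=0$ for $j\ne0$, for every complex perverse
sheaf $P$ on $S$ with finitely many singular points. We may assume that $P$ is
simple. The claim is clear for skyscrapers, so let $P=\nu_*\cL[1]$, where
$\nu\colon U\to S$ is Zariski open and $\cL$ is an irreducible complex local
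system on $U$. Only the degrees $j=\pm1$ need to be checked.

We have $\HH^{-1}=H^0(U,\cL\otimes\cW_K)$. A non-zero section can be multiplied
by a power of $t$ so that it lies in $\cL\otimes\cW$ and is non-zero modulo $t$.
Then $\cL$ has a non-zero section, so $\cL$ is trivial, and $\cW_K$ has a
non-zero section. This is impossible. The group $\HH^1$ vanishes if $S$ is
affine. If $S$ is compact, it is dual to $H^0(U,\cL^*\otimes\cW_K^*)$, which
vanishes by the same argument. This proves the claim.

Let $P_i$ be the $i$-th perverse cohomology sheaf of $Rf_*\C_X$. It has finitely
many singular points, since $f$ extends to $\oX$. By the projection formula and
the claim,
\[
\dim_KH^i(X,f^*\cW_K)=\chi(S,P_i\otimes\cW_K)=\chi(S,P_i)\dim V.
\]
This applies in particular to the rank $1$ connection given by any non-zero
$\eta\in H^1(A_f)$. Hence $b_i(\eta)=\chi(S,P_i)$, and part \eqref{d1} follows
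from \eqref{eq:generic}.

Part \eqref{d2}. By Theorem \ref{thm:main}, the three cases are exhaustive, after
rescaling $\eta$ and $g$. The image of a regular connection contains a Borel
subalgebra, which kills no non-zero vector of $V\cong V^*$. So part \eqref{d1}
applies in the first case. In the second case, $\theta(g)$ is diagonalizable with
eigenvalues $m-2j$, and the complex splits accordingly. In the third case,
$\theta(g)$ is a single nilpotent Jordan block, that is, multiplication by $t$ on
$\C[t]/(t^{m+1})$.
\end{proof}

\section{Higher ranks}
\label{sect:high}

In this last section we replace $\sl_2$ by other Lie algebras, and prove
Theorems \ref{thm:rank1} and \ref{thm:rankl}.

\subsection{Reduction to a curve}

If $\g=\Lie(G)$, then $\ell(\g)$ is the dimension of the span of the weights of a
maximal torus $T\subseteq G$ on $\g$. In particular, $\ell$ does not increase on
passing to closed subgroups.

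\begin{lemma}
\label{lem:facet}
The Lie algebra $\g$ of a linear algebraic group contains a product of
$\ell=\ell(\g)$ copies of $\sol_2$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. The convex hull of $0$ and the weights is a polytope of
dimension $\ell$. Choose a facet not containing $0$, and linearly independent
vertices $\chi_1,\dots,\chi_\ell$ of that facet. No sum $\chi_i+\chi_j$ lies in
the polytope, so corresponding weight vectors $x_i$ commute. Now choose
$h_i\in\Lie(T)$ with $\chi_j(h_i)=\delta_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
Let $\rho=\rho_\omega$, so that $\q=\rho(\h)$, and put $\n=\q\cap\nil(\g)$. Since
$\ell(\g)\le1$, the non-zero Lie algebra $\q/\n$ embeds in $\sl_2$. We first find
$f$ with $\rho(\kk_f)\subseteq\n$. If $\dim\q/\n\ge2$, this follows from Theorem
\ref{thm:main}. Otherwise, $\q=\n\rtimes\C y$. Since $\q$ is not nilpotent,
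$\ad y$ has a non-zero eigenvalue on $\n/[\n,\n]$. This gives a surjection
$\q\to\sol_2$ with kernel contained in $\n$, and Theorem \ref{thm:main} applies
again.

Thus $\fa=\rho(\kk_f)$ is a nilpotent ideal of $\q$. By Proposition
\ref{prop:key}, $\q$ acts nilpotently on $\fa/[\fa,\fa]$. It then acts
nilpotently on all lower central quotients of $\fa$, and hence on $\fa$.
Therefore $\fa\subseteq Z_\infty(\q)$, and \eqref{eq:factor} gives the first
assertion.

For the converse, suppose $\ell(\g)\ge2$, and let $X=S\times S$, with $S$ a compact
curve of genus $2$. Then $\cE_X$ consists of the two projections, and $\h$ is the
product of two surface Lie algebras, each of which maps onto $\sol_2$. By Lemma
\ref{lem:facet}, there is a flat $\g$-connection with image $\sol_2\times\sol_2$.
This image has trivial center, and the connection kills neither kernel $\kk_f$.
\end{proof}

The next example shows that using several curves does not repair the failure,
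even for a solvable Lie algebra.

\begin{example}
\label{ex:borel}
Let $X=\{(y,z)\in(\C\setminus\{0,1\})^2\mid y\ne z\}$. Let $u_0,u_1,v_0,v_1,w$ be
the logarithmic differentials of $y$, $1-y$, $z$, $1-z$, $y-z$. They form a basis
of $H^1(X)=H^1(A)$, and satisfy
\[
u_0u_1=v_0v_1=0,\qquad(u_i-v_i)w=u_iv_i.
\]
These relations hold in $A$, since $A^2$ has no coboundaries of weight $4$. For
$\chi=u_0+u_1-v_0-v_1$, they give $\chi\cdot(w+u_0-v_1)=2u_0v_0$.

Let $\fb$ be the Borel subalgebra of $\sl_3$. It has trivial center, and a basis
$h_1,h_2,x_1,x_2,x_3=[x_1,x_2]$ with $[h_1,h_2]=0$ and
$[h_i,x_j]=\delta_{ij}x_j$ for $j\le2$. By the above relations,
\[
\omega=(u_0+u_1)\otimes h_1-(v_0+v_1)\otimes h_2+u_0\otimes x_1+v_0\otimes x_2
-\tfrac12(w+u_0-v_1)\otimes x_3
\]
is flat, and its image is $\fb$. Suppose $\rho_\omega$ killed $\bigcap_f\kk_f$.
The simple $\h$-module $\C x_3$, whose character is $\chi$, would then be a
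subquotient of $\bigoplus_f\h_f$, and so $\chi$ would lie in some $H^1(A_f)$. But
$\cE_X$ consists of the five maps to $\C\setminus\{0,1\}$ given by
\[
y,\quad z,\quad\frac yz,\quad\frac{1-y}{1-z},\quad\frac{y(1-z)}{z(1-y)},
\]
and $\chi$ is pulled back by none of them.
\end{example}

\subsection{Fibrations of higher dimension}

From now on, $X$ is quasi-projective. The fiber group of a fibration $U\to Y$ is
finitely generated. It is normal in $\pi$, because $\pi_1(U)\to\pi$ is onto. By
Stein factorization and generic local triviality, every rational map on $X$
defines a fibration whose base has the dimension of the image. We will use the
following known result, expressed through the Shafarevich map of \cite{Ko}.

\begin{theorem}[\cite{Zu,Ka}]
\label{thm:zuo}
Let $X$ be a projective manifold, and let $\rho\colon\pi\to H$ be a non-rigid,
Zariski dense representation into a simple complex algebraic group. Then $X$ has
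a fibration with base of dimension at most $\rank H$, whose fiber group has
finite image under $\rho$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rankl}]
Choose an embedding $\C[Z]\hookrightarrow\C[[t]]$ that sends the maximal ideal
of $1$ into $(t)$. To obtain one, take a point above $1$ on a resolution of $Z$,
and send local coordinates to algebraically independent series. We get a
representation $\rho\colon\pi\to G(\C[[t]])$, trivial modulo $t$. Any element of
$\pi$ killed by $\rho$ is killed by every point of $Z$. So it suffices to find a
fibration whose fiber group is mapped by $\rho$ into some $Z_c(\rho(\pi))$.

Let $k$ be the field of Puiseux series, and let $k_1\subset k^\times$ consist of
the series equal to $1$ plus terms of positive order. The group $k_1$ is
torsion-free, and $k_1\cap\C=\{1\}$. The eigenvalues of each $\rho(\gamma)$ in a
faithful representation of $G$ lie in $k_1$. The same then holds in every
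rational representation of a closed subgroup of $G(k)$ containing $\rho(\gamma)$.
Applying this to groups of components, we see that every subgroup of $\rho(\pi)$
has connected Zariski closure. Let $H$ be the closure of $\rho(\pi)$.

\smallskip\noindent{\em Step 1: the simple factors.}
Let $H_j$ be the adjoint simple quotients of $H$, and let
$\rho_j\colon\pi\to H_j$ be the induced maps. We claim that $\rho_j$ kills the
fiber group of a fibration with base of dimension at most $\rank H_j$.

Suppose $X$ is projective. Some $\rho_j(\gamma)$ has an eigenvalue other than $1$
in the adjoint representation. This eigenvalue lies in $k_1$, so it is
transcendental. Under a field isomorphism $k\cong\C$, the representation $\rho_j$
is therefore non-rigid. Since $\rho_j(\pi)$ is torsion-free, the claim follows
from Theorem \ref{thm:zuo}.

Under the other hypothesis, $H_j=\PSL_2$. There is a continuous morphism
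$\rho_*\colon\m\to\g\otimes t\C[[t]]$ with $\rho(\gamma)=\exp\rho_*(\log\gamma)$.
The equations of $H$ vanish on $\exp(s\rho_*(\log\gamma))$ for all $s\in\Z$, hence
identically in $s$. Since the elements $\log\gamma$ span a dense subspace of $\m$,
the map $\rho_*$ takes values in $\Lie(H)$. Projecting to $\Lie(H_j)$ gives a
$k$-point of $\F(A,\sl_2)$, which is regular because $\rho_j(\pi)$ is not abelian.
Formula \eqref{eq:flat} is an equality of varieties, so this point kills some
$\kk_f$. By Lemma \ref{lem:malcev}, $\rho_j$ factors through $\pi_1(S_f)$, and the
claim follows.

Combining these fibrations, we obtain a fibration $U\to Y$ with
$\dim Y\le\sum\rank H_j$, whose fiber group $N$ is killed by all $\rho_j$. The
closure $B$ of $\rho(N)$ is a connected, solvable, normal subgroup of $H$.

\smallskip\noindent{\em Step 2: the weights of $B$.}
The weights of $B$ on $\Lie(B)$ generate a lattice, say of rank $s$. The roots of
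the $H_j$ are trivial on a maximal torus of $B$, and so
\[
\dim Y+s\le\sum\rank H_j+s\le\ell(\Lie(H))\le\ell(\g).
\]
The lattice is already generated by the weights on $B_u/[B_u,B_u]$, where $B_u$
is the unipotent radical. Choose independent weights $\chi_1,\dots,\chi_s$ of this
kind. Each $\chi_i$ is the linear part of a surjection from $B$ onto the affine
group $k\rtimes k^\times$.

Let $F$ be any fiber of $U\to Y$. The resulting affine action of $\pi_1(F)$ on $k$
has no fixed point, so $\chi_i\rho$ is a non-trivial $k$-point of $\VV^1_1(F)$. It
specializes to $1$. By Arapura's theorem, it is pulled back along a map from $F$
to a curve $S_i$. Hence all the $\chi_i\rho$ are trivial on $\pi_1(F')$, where $F'$
is any component of a general fiber of $F\to\prod S_i$. Note that $F'$ has
codimension at most $s$ in $F$.

\smallskip\noindent{\em Step 3: the fibration.}
The torus $B/B_u$ embeds in the center of the reductive quotient of $H$. Thus a
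positive power of each $\chi_i$ extends to a character $\psi_i$ of $H$. The
homomorphism $\psi=(\psi_i\rho)\colon\pi\to k_1^s$ has torsion-free target, so it
factors through the fundamental group of the quasi-Albanese variety $\Alb(X)$. For
the same reason, there is a largest connected algebraic subgroup
$J\subseteq\Alb(X)$ with $\psi(\pi_1(J))=1$, and $J$ contains the image of each
$\Alb(F')$.

The map $X\to\Alb(X)/J$ therefore contracts every $F'$. Hence the image of
$U\to Y\times\Alb(X)/J$ has dimension at most $\dim Y+s\le\ell(\g)$. Let $N'$ be
the fiber group of the associated fibration. By construction,
$N'\subseteq N\cap\ker\psi$.

\smallskip\noindent{\em Step 4: the hypercenter.}
Since $k_1$ is torsion-free, all weights of $B$ on $\Lie(B)$ are trivial on
$\rho(N')$. The closure $B'$ of $\rho(N')$ is thus a connected, nilpotent, normal
subgroup of $H$. It is the product of its unipotent radical $B'_u$ and a torus,
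and this torus is central in $H$.

The vector space $B'_u/[B'_u,B'_u]$ is a $\pi$-equivariant quotient of
$H_1(N',\Z)\otimes k$. Since $N'$ is finitely generated, the eigenvalues of the
elements of $\pi$ on it are algebraic numbers. They lie in $k_1$, so they equal
$1$. By Kolchin's theorem, $H$ acts unipotently on this space, and hence on
$\Lie(B'_u)$. Therefore $B'\subseteq Z_c(H)$ for some $c$, as required.

\smallskip\noindent{\em Step 5: optimality.}
Let $\ell=\ell(\g)>0$, and let $h_i,x_i$ be as in Lemma \ref{lem:facet}. Take
$X=S^\ell$, with $S$ compact of genus $2$. Map the $i$-th factor of $\pi$ onto a
free group of rank $2$, and send its generators to $\exp(\tau h_i)$ and
$\exp(\tau x_i)$. The resulting representations $\rho_\tau$, $\tau\in\C$, lie in a
single component $Z$ through $1$.

If a fibration of $X$ has base of dimension less than $\ell$, its fiber dominates
some factor $S$. Its fiber group $N$ then projects onto a subgroup of finite index
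in $\pi_1(S)$. So $\rho_1(N)$ acts on the corresponding copy of $\sol_2$ through a
Zariski dense subgroup of the affine group. Thus the finitely generated group
$\rho_1(N)$ is not nilpotent, and cannot lie in $Z_\infty(\rho_1(\pi))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
{\em Suciu's conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem{Ar} D.~Arapura,
{\em Geometry of cohomology support loci for local systems. I},
J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{BMPP} B.~Berceanu, D.~A.~M\u{a}cinic, \c{S}.~Papadima, C.~R.~Popescu,
{\em On the geometry and topology of partial configuration spaces of Riemann
surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 1163--1188.

\bibitem{BW} N.~Budur, B.~Wang,
{\em Cohomology jump loci of quasi-compact K\"ahler manifolds}, arXiv:1702.02186.

\bibitem{CS} K.~Corlette, C.~Simpson,
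{\em On the classification of rank-two representations of quasiprojective
fundamental groups}, Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem{DP} A.~Dimca, \c{S}.~Papadima,
{\em Non-abelian cohomology jump loci from an analytic viewpoint},
Commun. Contemp. Math. \textbf{16} (2014), 1350025.

\bibitem{JZ} J.~Jost, K.~Zuo,
{\em Harmonic maps into Bruhat--Tits buildings and factorizations of
$p$-adically unbounded representations of $\pi_1$ of algebraic varieties. I},
J. Algebraic Geom. \textbf{9} (2000), 1--42.

\bibitem{Ka} L.~Katzarkov,
{\em On the Shafarevich maps}, Proc. Sympos. Pure Math. \textbf{62}, Part 2
(1997), 173--216; see also arXiv:alg-geom/9402012.

\bibitem{Ko} J.~Koll\'ar,
{\em Shafarevich maps and plurigenera of algebraic varieties},
Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{LPT} F.~Loray, J.~V.~Pereira, F.~Touzet,
{\em Representations of quasi-projective groups, flat connections and
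transversely projective foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016),
263--308.

\bibitem{MPPS} D.~A.~M\u{a}cinic, \c{S}.~Papadima, C.~R.~Popescu, A.~I.~Suciu,
{\em Flat connections and resonance varieties: from rank one to higher ranks},
Trans. Amer. Math. Soc. \textbf{369} (2017), 1309--1343.

\bibitem{Mo} J.~W.~Morgan,
{\em The algebraic topology of smooth algebraic varieties},
Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem{PS-lie} \c{S}.~Papadima, A.~I.~Suciu,
{\em The topology of compact Lie group actions through the lens of finite
models}, Int. Math. Res. Not. (2019); arXiv:1511.08948.

\bibitem{PS-nat} \c{S}.~Papadima, A.~I.~Suciu,
{\em Naturality properties and comparison results for topological and
infinitesimal embedded jump loci}, Adv. Math. \textbf{350} (2019), 256--303.

\bibitem{PS-inf} \c{S}.~Papadima, A.~I.~Suciu,
{\em Infinitesimal finiteness obstructions},
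J. London Math. Soc. \textbf{99} (2019), 173--193.

\bibitem{PS-two} \c{S}.~Papadima, A.~I.~Suciu,
{\em Rank two topological and infinitesimal embedded jump loci of
quasi-projective manifolds}, J. Inst. Math. Jussieu \textbf{19} (2020);
arXiv:1702.05661.

\bibitem{Su} D.~Sullivan,
{\em Infinitesimal computations in topology},
Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Tr} Q.~A.~Tran,
{\em Rank two cohomology jump loci on projective varieties}, arXiv:2610.36251.

\bibitem{Zu} K.~Zuo,
{\em Factorizations of nonrigid Zariski dense representations of $\pi_1$ of
projective algebraic manifolds}, Invent. Math. \textbf{118} (1994), 37--46.

\end{thebibliography}

\end{document}
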